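\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{leftmargin=*}
\setlist[enumerate]{label={\rm(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fT}{\mathfrak T}
\newcommand{\bG}{\mathbf G}
\newcommand{\bX}{\mathbf X}
\newcommand{\op}{\mathfrak{op}^A}
\newcommand{\Op}{\mathfrak{Op}^A}
\newcommand{\Id}{\mathrm{Id}}
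\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\dd}{\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title{Magnetic Super Operators beyond the Hilbert--Schmidt Class:\\ commutator criterion, sharp boundedness, and Kraus decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cornean and Thorn proved a boundedness theorem and a Beals-type criterion for magnetic pseudo-differential super operators acting on Hilbert--Schmidt operators. We extend both to all Schatten classes $\cB_p$, $1\le p\le\infty$. A super operator and its iterated commutators map $\cB_p$ boundedly to $\cB_q$ if and only if the derivatives of its symbol, sampled on lattices, are Schur multipliers from $\cB_p$ to $\cB_q$.

This determines exactly which tempered weights give bounded super operators on the trace class. It also gives a Fefferman-type theorem on $\cB_p$ with the optimal order $2d(1-\rho)|1/2-1/p|$, endpoint included. Finally, we answer a question of Cornean and Thorn on compact commutators and describe all completely positive super operators of order zero.
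\end{abstract}

\tableofcontents

\section{Introduction}

Lee and Lein \cite{LL22} lifted the magnetic Weyl calculus of \cite{MP04,IMP07} to super operators, that is, to linear maps acting on operators. In \cite{LL25} they asked which super symbols give bounded maps on the Schatten class $\cB_p$, the trace class being the case of most physical interest. They treated $p=2$, using the magnetic Gabor frames of \cite{CHP18,CHP24}.

The closest work to ours is that of Cornean and Thorn \cite{CT}, who consider super symbols dominated by a tempered weight $M$. On Hilbert--Schmidt operators they give sufficient conditions for boundedness, compactness and Schatten-class properties \cite[Theorem 5.7]{CT}, and they extend the magnetic Beals criterion of \cite{IMP10} to super operators \cite[Theorem 6.1]{CT}. On other Schatten classes they obtain boundedness when $M$ is integrable, when the symbol lies in a projective tensor product, or when it is a Kraus sum.

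Here we give necessary and sufficient conditions for all $p$. The idea is to read a super symbol $\Phi(X,Y)$ as a matrix with row index $X$ and column index $Y$, acting by entrywise multiplication. Each magnetic phase depends on only one of the two indices, so it does not affect the norm of such a multiplier.

Two related $L^p$-theories should be mentioned. The calculus on quantum Euclidean spaces of Gonz\'alez-P\'erez, Junge and Parcet \cite{GJP} covers non-magnetic super operators, in a different quantization. It gives $L^p$-bounds for symbols of type $\rho=1$, and bounds with non-optimal orders for $\rho<1$. For magnetic operators on the function spaces $L^p(\R^d)$, the analogue of Fefferman's theorem \cite{Fe} was recently proved by Nielsen, Peluso and Thorn \cite{NPT}.

\paragraph{Outline:} Section \ref{sec:pre} fixes notation. Section \ref{sec:frames} extends the matrix representation \cite[Theorem 3.4]{CT} from weighted supremum norms to a class of norms which includes those of Schur multipliers. From it we derive:
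\begin{itemize}
\item Our main result, the Beals-type criterion from $\cB_p$ to $\cB_q$, in Theorem \ref{thm:beals}. Its version for compact commutators, Theorem \ref{thm:ideal}, answers the question in \cite[Remark 6.3]{CT}.
\item A characterization of the weights which give bounded super operators, in Theorem \ref{thm:weights}, and the sharp Fefferman-type Theorem \ref{thm:feff}. The characterization is in closed form on the trace class and whenever $2$ lies between $p$ and $q$. For the other exponents see Remark \ref{rem:open}.
\item Kraus-type decompositions on the trace class, in Theorems \ref{thm:trace} and \ref{thm:cp}.
\end{itemize}
The estimates for Schur multipliers are collected in Appendix \ref{app}.

\section{Preliminaries}\label{sec:pre}

\subsection{The Super Calculus}

We use the setting of \cite[Section 2]{CT}. The magnetic field $B$ is a closed 2-form on $\R^d$ with components in $BC^\infty(\R^d)$, $A$ is its potential in the transversal gauge, and $\varphi(x,y)=\int_{[y,x]}A$. One has
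\begin{equation}\label{eq:gauge}
\partial_{x_j}\varphi(x,y)-A_j(x)=-\sum_{i=1}^d\int_0^1\dd s\,s(x_i-y_i)B_{ij}(y+s(x-y)).
\end{equation}
We write $X=(x,\xi)$ and $Y=(y,\eta)$ for points of $\R^{2d}$, and $\bX=(X,Y)$. Points of the lattice $\Lambda=\Z^{2d}$ are split as $a=(\alpha,\alpha')$ or $k=(\kappa,\kappa')$. Inner products are antilinear in the first entry.

\paragraph{Quantization:} The magnetic Wigner transform of $f,g\in\cS(\R^d)$ is
\[
W(f,g)(x,\xi)=\frac1{(2\pi)^d}\int\dd v\,e^{i\xi\cdot v}e^{i\varphi(x+\frac v2,x-\frac v2)}\,\overline{f(x+\tfrac v2)}\,g(x-\tfrac v2).
\]
These functions span a dense subspace of $\cS(\R^{2d})$. The magnetic Weyl quantization is given by $\langle f,\op(\phi)g\rangle=\int\phi\,W(f,g)$, and the rank one operator $\kb fg$ has the symbol $(2\pi)^d\overline{W(f,g)}=(2\pi)^dW(g,f)$.

A smoothing operator is an operator with a Schwartz kernel. A super operator is a continuous linear map from the smoothing operators to $\cB(\cS(\R^d),\cS'(\R^d))$. Each one equals $\Op(\Phi)$ for a unique $\Phi\in\cS'(\R^{4d})$, where
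\begin{equation}\label{eq:super}
\big\langle f,\Op(\Phi)\big(\kb g{g'}\big)f'\big\rangle=\int\dd\bX\,\Phi(X,Y)\,W(f,g)(X)\,\overline{W(f',g')(Y)}.
\end{equation}
Thus $\Op(\phi\otimes\psi)=\op(\phi)\odot\op(\psi)$, with $(S_1\odot S_2)S=S_1SS_2$.

Let $\Pi=(Q,P^A)$ be the $2d$-tuple of positions and magnetic momenta $P_j^A=-i\partial_j-A_j$. The \emph{iterated commutators} of a super operator $\fT$ are $\fT$ itself and all $[\mathfrak S_n,[\cdots[\mathfrak S_1,\fT]\cdots]]$, where each $\mathfrak S_i$ is of the form $\Pi_j\odot\Id$ or $\Id\odot\Pi_j$.

\paragraph{H\"ormander classes:} A tempered weight is a positive function with $M(u+v)\le CM(u)\jb v^\mu$ for some $C,\mu$. The class $S_0(M)$ consists of the smooth $\Phi$ on $\R^{4d}$ with $|\partial^\gamma\Phi|\le C_\gamma M$ for all $\gamma$. The classes $s_0(m)$ on $\R^{2d}$ are defined likewise.

\paragraph{Operator spaces:} Let $m_0(X)=\jb\xi$. By \cite[Definition 5.1]{CT} there are $\chi_s\in s_0(m_0^s)$, $s\in\R$, with $\op(\chi_s)\op(\chi_{-s})=\Id$, such that the magnetic Sobolev space $H_A^s$ has the norm $\|\op(\chi_s)f\|_{L^2}$. We write $\cB_p$ for the Schatten classes, $\|\cdot\|_p$ for their norms, and $\cB_\infty$ for the compact operators. Throughout, $1\le p,q\le\infty$. We fix $s_L,s_R,s_L',s_R'\in\R$ and put
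\[
\fB_p=\cB_p(H_A^{s_R},H_A^{s_L}),\qquad\fB_q'=\cB_q(H_A^{s_R'},H_A^{s_L'}),\qquad M_0=m_0^{s_L-s_L'}\otimes m_0^{s_R'-s_R}.
\]
A super operator is bounded from $\fB_p$ to $\fB_q'$ if the norm inequality holds on smoothing operators. In statements about $\cB_p(L^2)$ the four exponents are zero, and $M_0=1$.

\subsection{Schur Multipliers}

A matrix is a complex function on $\Lambda^2$, and $D\circ x$ is the entrywise product. Regarding $x$ as an operator on $\ell^2(\Lambda)$, we set
\[
\|D\|_{p,q}=\sup\{\|D\circ x\|_q : x\text{ finitely supported},\ \|x\|_p\le1\}.
\]
This quantity increases with $p$, decreases with $q$, and is invariant under transposition and translation of $D$. It equals $\sup|D|$ if $p\le2\le q$. Duality and interpolation give $\|D\|_{p,q}=\|D\|_{q',p'}$ and $\|D\|_{p,p}\le\|D\|_{1,1}=\|D\|_{\infty,\infty}$. By Grothendieck's theorem, see \cite[Theorem 1.1]{DD}, $\|D\|_{1,1}\le K$ holds if and only if
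\begin{equation}\label{eq:groth}
D(a,b)=\sum_nu_n(a)v_n(b)\quad\text{with}\quad\sup_a\sum_n|u_n(a)|^2\le K,\quad\sup_b\sum_n|v_n(b)|^2\le K.
\end{equation}
For a non-negative matrix $N$ we put $[N]_{p,q}=\sup_{|D|\le N}\|D\|_{p,q}$. By the uniform boundedness principle, it is finite as soon as $\|D\|_{p,q}$ is finite for every $D$ with $|D|\le N$.

\section{Frame Decompositions}\label{sec:frames}

A \emph{family of wave packets} is a family $G=(G_a)_{a\in\Lambda}$ of the form
\[
G_a(x)=e^{i\varphi(x,\alpha)}e^{i\alpha'\cdot(x-\alpha)}g_\alpha(x-\alpha),
\]
where the $g_\alpha$ are smooth, are supported in a common compact set, and have each derivative bounded uniformly in $\alpha$. By \eqref{eq:gauge}, $G^j_a=(\Pi_j-a_j)G_a$ defines another such family $G^j$.

The Parseval frame $\cG$ of \cite{CHP18,CHP24} is the case $g_\alpha=(2\pi)^{-d/2}\mathfrak g$, where $\mathfrak g\in C_c^\infty((-1,1)^d)$ is real and $\sum_\alpha\mathfrak g(\cdot-\alpha)^2=1$. By \cite[Lemmas 3.2 and 3.3]{CT}, the expansion
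\begin{equation}\label{eq:expand}
S=\sum_{a,b}\langle\cG_a,S\cG_b\rangle\,\kb{\cG_a}{\cG_b}
\end{equation}
holds in $\cB(\cS,\cS')$. If $S$ is smoothing, the coefficients decay rapidly and the series converges in the space of smoothing operators.

The next lemma isolates the oscillatory integral behind the matrix estimates of \cite{CHP24,Th}.

\begin{lemma}\label{lem:wigner}
Let $F,G$ be families of wave packets and $W_{a,k}(X)=W(F_{a+k},G_a)(a+X)$. The following hold uniformly in $a,k\in\Lambda$.
\begin{enumerate}
\item For all $\gamma,n$ there are $C,\nu$ with $|\partial^\gamma W_{a,k}(X)|\le C\jb k^\nu\jb X^{-n}$.
\item For every $n\in\N$ there are functions with $|h_{a,k,\gamma}(X)|\le C\jb k^{-n}\jb X^{-n}$ such that
\[
\int\phi\,W_{a,k}=\sum_{|\gamma|\le10n}\int(\partial^\gamma\phi)\,h_{a,k,\gamma}
\]
for every smooth $\phi$ whose derivatives of all orders are polynomially bounded.
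\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_\alpha,g_\alpha$ be the profiles of $F,G$, and let $Z=(z,\zeta)$. The substitution $v=\kappa+u$ gives $W_{a,k}(\frac k2+Z)=e_k(Z)w(Z)$, where $e_k(Z)=e^{i(\zeta\cdot\kappa-z\cdot\kappa')}$ and
\[
w(Z)=c\int\dd u\,e^{i\zeta\cdot u}e^{i\Theta(z,u)}\,\overline{f_{\alpha+\kappa}(z+\tfrac u2)}\,g_\alpha(z-\tfrac u2).
\]
Here $c=(2\pi)^{-d}e^{i\varphi(\alpha+\kappa,\alpha)+i(\alpha'+\kappa'/2)\cdot\kappa}$, and $\Theta$ is the circulation of $A$ around the closed polygon with vertices $\alpha$, $\alpha+z-\frac u2$, $\alpha+\kappa+z+\frac u2$, $\alpha+\kappa$.

On the support of the integrand $z$ and $u$ are bounded. By Stokes' theorem $\Theta$ is the flux of $B$ through two triangles with sides $O(\jb\kappa)$. Hence all its derivatives in $(z,u)$ are $O(\jb\kappa^2)$, uniformly in $\alpha$. Integration by parts in $u$ yields
\begin{equation}\label{eq:w}
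|\partial_z^\beta\partial_\zeta^{\beta'}w(Z)|\le C\jb\kappa^{2(|\beta|+n)}\jb Z^{-n},
\end{equation}
with an exponent independent of $\beta'$. Leibniz' rule and Peetre's inequality now give (i).

For (ii), insert $e_k=\jb\kappa^{-8n}\jb{\kappa'}^{-2n}(1-\Delta_\zeta)^{4n}(1-\Delta_z)^ne_k$ and integrate by parts. At most $2n$ derivatives in $z$ fall on $w$. By \eqref{eq:w}, the coefficient of each $\partial^\gamma\phi$ is bounded by $C\jb\kappa^{-2n}\jb{\kappa'}^{-2n}\jb{X-\frac k2}^{-n}\le C'\jb k^{-n}\jb X^{-n}$.
\end{proof}

\begin{lemma}\label{lem:bessel}
For a family of wave packets $G$ and $s\in\R$, the maps
\[
U_G^sf=\big(m_0(a)^s\langle G_a,f\rangle\big)_a,\qquad V_G^sc=\sum_am_0(a)^{-s}c_aG_a
\]
are bounded from $H_A^s$ to $\ell^2(\Lambda)$ and from $\ell^2(\Lambda)$ to $H_A^s$, respectively.
\end{lemma}

\begin{proof}
Since $\cG$ is a Parseval frame, it suffices that the matrices $m_0(a)^s\langle G_a,\op(\chi_{-s})\cG_b\rangle$ and $\langle\cG_a,\op(\chi_s)G_b\rangle m_0(b)^{-s}$ are bounded on $\ell^2(\Lambda)$. By Lemma \ref{lem:wigner}(ii) both are $O(\jb{a-b}^{-n})$ for every $n$, so the Schur test applies.
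\end{proof}

\subsection{The Diagonals of a Super Operator}

Describing symbol classes by the decay of the side diagonals of a Gabor matrix goes back to Gr\"ochenig \cite{Gr}. For a super operator each diagonal is itself a matrix, and we measure it in norms which may be sensitive to cancellations. Given a quadruple $\bG=(F,F',G,G')$ of families of wave packets and $k,l\in\Lambda$, let
\[
D^{\bG}_{k,l}[\fT](a,b)=\big\langle F_{a+k},\fT\big(\kb{G_a}{G_b'}\big)F'_{b+l}\big\rangle.
\]
We omit $\bG$ when all four families equal $\cG$.

\begin{definition}
A module norm is a norm $\|\cdot\|_\cE$ on the finitely supported matrices such that, for some $C,\mu\ge0$ and all $u,v\in\ell^\infty(\Lambda)$, $z\in\Lambda^2$,
\begin{equation}\label{eq:module}
\|(u\otimes v)\circ D\|_\cE\le\|u\|_{\ell^\infty}\|v\|_{\ell^\infty}\|D\|_\cE,\qquad\|D(\cdot+z)\|_\cE\le C\jb z^\mu\|D\|_\cE.
\end{equation}
We extend it to all matrices by $\|D\|_\cE=\sup\{\|1_{E\times E}\circ D\|_\cE:E\subset\Lambda\text{ finite}\}$. The class $S_0(\cE)$ consists of all $\Phi\in C^\infty(\R^{4d})$ with
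\[
\sup_{\bX\in[0,1]^{4d}}\big\|\partial^\gamma\Phi(\cdot+\bX)|_{\Lambda^2}\big\|_\cE<\infty\qquad\text{for all }\gamma\in\N_0^{4d}.
\]
\end{definition}

The extended norm still satisfies \eqref{eq:module}. It obeys Minkowski's inequality for sums and integrals which converge entrywise, because each truncation lives in a finite dimensional space. From \eqref{eq:module} we get $|D(z)|\le C\jb z^\mu\|D\|_\cE$, and for $\Phi\in S_0(\cE)$ we get
\begin{equation}\label{eq:growth}
\big\|\partial^\gamma\Phi(\cdot+\bX)|_{\Lambda^2}\big\|_\cE\le C_\gamma\jb\bX^\mu,\qquad\bX\in\R^{4d}.
\end{equation}
In particular all derivatives of $\Phi$ are polynomially bounded. The norm $\sup|D|/M$ gives the class $S_0(M)$.

\begin{theorem}\label{thm:matrix}
Let $\|\cdot\|_\cE$ be a module norm and $\fT=\Op(\Phi)$ a super operator. The following are equivalent:
\begin{enumerate}
\item $\Phi\in S_0(\cE)$.
\item $\|D^\bG_{k,l}[\fT]\|_\cE=O(\jb{(k,l)}^{-n})$ for every $\bG$ and every $n$.
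\item $\|D_{k,l}[\fT]\|_\cE=O(\jb{(k,l)}^{-n})$ for every $n$.
\item There is $\nu$ such that $\|D^\bG_{k,l}[\fC]\|_\cE=O(\jb{(k,l)}^{\nu})$ for every $\bG$ and every iterated commutator $\fC$ of $\fT$.
\end{enumerate}
If they hold, all iterated commutators of $\fT$ have symbols in $S_0(\cE)$.
\end{theorem}

\begin{proof}[Proof that (i) implies (ii) and (iii)]
Apply Lemma \ref{lem:wigner}(ii) to the pairs $(F,G)$ and $(F',G')$, obtaining functions $h$ and $h'$. By \eqref{eq:super},
\[
D^\bG_{k,l}[\fT](a,b)=\sum_{|\gamma|,|\gamma'|\le10n}\int\dd\bX\,h_{a,k,\gamma}(X)\,\big(\partial_X^\gamma\partial_Y^{\gamma'}\Phi\big)(a+X,b+Y)\,\overline{h'_{b,l,\gamma'}(Y)}.
\]
The first factor is independent of $b$ and the last is independent of $a$. By \eqref{eq:module} and \eqref{eq:growth}, the integrand has norm at most $C(\jb k\jb l\jb X\jb Y)^{-n}\jb\bX^\mu$. Integrating with $n>\mu+2d$ gives (ii), of which (iii) is a special case.
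\end{proof}

\begin{proof}[Proof that (iii) implies (i)]
Write $D_{k,l}=D_{k,l}[\fT]$. Applying \eqref{eq:expand} to $S$ and to $\fT S$ gives, in the weak sense,
\begin{equation}\label{eq:series}
\fT=\sum_{k,l,a,b}D_{k,l}(a,b)\,\kb{\cG_{a+k}}{\cG_a}\odot\kb{\cG_b}{\cG_{b+l}}.
\end{equation}
With $W_{a,k}$ built from $F=G=\cG$, the corresponding series of symbols is
\begin{equation}\label{eq:symbol}
\Phi(X,Y)=(2\pi)^{2d}\sum_{k,l,a,b}\overline{W_{a,k}(X-a)}\,D_{k,l}(a,b)\,W_{b,l}(Y-b).
\end{equation}
Indeed, $|D_{k,l}(a,b)|\le C_n\jb{(k,l)}^{-n}\jb{(a,b)}^\mu$ for all $n$. By Lemma \ref{lem:wigner}(i), the series and its termwise derivatives converge absolutely and locally uniformly, with polynomial bounds. So it converges in $\cS'$, its sum is $\Phi$, and $\Phi$ is smooth. Moreover $(2\pi)^{-2d}\partial_X^\gamma\partial_Y^{\gamma'}\Phi(a+X,b+Y)$ equals
\[
\sum_{k,l,i,j\in\Lambda}\overline{\partial^\gamma W_{a+i,k}(X-i)}\,D_{k,l}(a+i,b+j)\,\partial^{\gamma'}W_{b+j,l}(Y-j).
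\]
For $\bX\in[0,1]^{4d}$, the norm of a term, as a matrix in $(a,b)$, is at most
\[
C(\jb k\jb l)^\nu(\jb i\jb j)^{\mu-n}\|D_{k,l}\|_\cE .
\]
We fix $n>\mu+2d$, which fixes $\nu$. The sum is then finite by (iii).
\end{proof}

\begin{proof}[Proof that (ii) and (iv) are equivalent]
We use the commutator identity of \cite{CHP18,CT}. Since $\Pi_jG_a=a_jG_a+G_a^j$, every super operator $\fC$ satisfies
\begin{align*}
D^\bG_{k,l}\big[[\Pi_j\odot\Id,\fC]\big]&=k_jD^\bG_{k,l}[\fC]+D^{(F^j,F',G,G')}_{k,l}[\fC]-D^{(F,F',G^j,G')}_{k,l}[\fC],\\
D^\bG_{k,l}\big[[\Id\odot\Pi_j,\fC]\big]&=l_jD^\bG_{k,l}[\fC]+D^{(F,F'^j,G,G')}_{k,l}[\fC]-D^{(F,F',G,G'^j)}_{k,l}[\fC].
\end{align*}
Hence (ii) passes to all iterated commutators, which gives (iv) and the last assertion of the theorem. Conversely, induction shows that $k^\gamma l^{\gamma'}D^\bG_{k,l}[\fT]$ is a finite linear combination, independent of $k,l$, of diagonals $D^{\bG'}_{k,l}[\fC]$ of iterated commutators. Under (iv) its norm is $O(\jb{(k,l)}^\nu)$ for all $\gamma,\gamma'$, and (ii) follows.
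\end{proof}

\section{A Beals-type Criterion on Schatten Classes}\label{sec:beals}

We can now prove the main result.

\begin{theorem}\label{thm:beals}
Let $1\le p,q\le\infty$ and let $\fT=\Op(\Phi)$ be a super operator. The following are equivalent:
\begin{enumerate}
\item All iterated commutators of $\fT$ are bounded from $\fB_p$ to $\fB_q'$.
\item $\Phi$ is smooth and, for every $\gamma\in\N_0^{4d}$,
\[
\sup_{(X,Y)\in[0,1]^{4d}}\bigg\|\bigg(\frac{\partial^\gamma\Phi(a+X,b+Y)}{M_0(a,b)}\bigg)_{a,b\in\Lambda}\bigg\|_{p,q}<\infty.
\]
\end{enumerate}
In particular, the class of such symbols does not depend on the magnetic field.
\end{theorem}

Since $M_0$ is a tensor product of tempered weights, $\|D\|_\cE=\|D/M_0\|_{p,q}$ is a module norm, and (ii) says that $\Phi\in S_0(\cE)$. In the proof we normalize diagonals by
\[
\widetilde D_{k,l}(a,b)=\Big(\frac{m_0(a+k)}{m_0(a)}\Big)^{s_L'}\,\frac{D_{k,l}(a,b)}{M_0(a,b)}\,\Big(\frac{m_0(b)}{m_0(b+l)}\Big)^{s_R'}.
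\]
By Peetre's inequality, each of $\|\widetilde D_{k,l}\|_{p,q}$ and $\|D_{k,l}\|_\cE$ is at most $C\jb{(k,l)}^{|s_L'|+|s_R'|}$ times the other. We let $\tau_k$ be the shift $\delta_a\mapsto\delta_{a+k}$ on $\ell^2(\Lambda)$.

\begin{proof}[Proof that (i) implies (ii)]
Fix an iterated commutator $\fC$ and a quadruple $\bG$, and let $\widetilde D_{k,l}$ be the normalization of $D^\bG_{k,l}[\fC]$. For finitely supported $x$ put
\begin{equation}\label{eq:K}
\fK x=U_F^{s_L'}\,\fC\big(V_G^{s_L}\,x\,U_{G'}^{s_R}\big)\,V_{F'}^{s_R'}.
\end{equation}
Lemma \ref{lem:bessel} gives $\|\fK x\|_q\le C\|x\|_p$. The $(a+k,b+l)$ entry of $\fK(\kb{\delta_a}{\delta_b})$ is $\widetilde D_{k,l}(a,b)$.

We extract one diagonal by averaging over a torus, as in \cite{dL}. Let $u_\theta$ be the unitary $\delta_a\mapsto e^{i\theta\cdot a}\delta_a$. Comparing entries shows that
\[
\tau_k(\widetilde D_{k,l}\circ x)\tau_l^*=\int_{[0,2\pi]^{4d}}\frac{\dd\theta\,\dd\theta'}{(2\pi)^{4d}}\,e^{-ik\cdot\theta+il\cdot\theta'}\,u_\theta\,\fK(u_\theta^*xu_{\theta'})\,u_{\theta'}^*.
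\]
Therefore
\begin{equation}\label{eq:diagbound}
\sup_{k,l}\|\widetilde D_{k,l}\|_{p,q}\le C\|\fC\|_{\cB(\fB_p,\fB_q')}.
\end{equation}
Thus Theorem \ref{thm:matrix}(iv) holds with $\nu=|s_L'|+|s_R'|$, and $\Phi\in S_0(\cE)$.
\end{proof}

\begin{proof}[Proof that (ii) implies (i)]
By the last assertion of Theorem \ref{thm:matrix} it suffices to bound $\fT$. Let $S$ be smoothing and $x=U_\cG^{s_L}SV_\cG^{s_R}$. Then $x$ has rapidly decaying entries and $\|x\|_p\le C\|S\|_{\fB_p}$. In terms of the normalized diagonals of $\fT$, formula \eqref{eq:series} reads
\begin{equation}\label{eq:resum}
\fT S=V_\cG^{s_L'}\Big(\sum_{k,l}\tau_k(\widetilde D_{k,l}\circ x)\tau_l^*\Big)U_\cG^{s_R'}.
\end{equation}
Hence $\|\fT S\|_{\fB_q'}\le C\|S\|_{\fB_p}\sum_{k,l}\|\widetilde D_{k,l}\|_{p,q}$, and the sum is finite by Theorem \ref{thm:matrix}(iii).
\end{proof}

\begin{remark}
For $p\le2\le q$ condition (ii) means $\Phi\in S_0(M_0)$. So $p=q=2$ is \cite[Theorem 6.1]{CT}, and the same conclusion already follows if the commutators map $\fB_1$ to $\fB_\infty'$. For $p=\infty$, truncation shows that \eqref{eq:resum} makes sense for every bounded $S$. The estimate thus extends to all bounded operators, with bounded instead of compact values when $q=\infty$.
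\end{remark}

\subsection{Compact and Schatten-class Commutators}

Cornean and Thorn ask in \cite[Remark 6.3]{CT} whether compactness of all iterated commutators forces the symbol and its derivatives to vanish at infinity. The case $r=\infty$ below says that it does.

\begin{theorem}\label{thm:ideal}
Let $1\le r\le\infty$. All iterated commutators of $\fT=\Op(\Phi)$ belong to $\cB_r(\fB_2,\fB_2')$ if and only if $\Phi\in S_0(MM_0)$ for a tempered weight $M$ which lies in $L^r(\R^{4d})$ when $r<\infty$, and tends to zero at infinity when $r=\infty$.
\end{theorem}

\begin{proof}
For such $M$, every symbol in $S_0(MM_0)$ quantizes into $\cB_r(\fB_2,\fB_2')$ by \cite[Theorem 5.7]{CT}. The class is stable under commutators by Theorem \ref{thm:matrix}, so the condition is sufficient.

For the converse, let $\mathcal X=\ell^r(\Lambda^2)$ if $r<\infty$ and $\mathcal X=c_0(\Lambda^2)$ if $r=\infty$. The map $\fK$ in \eqref{eq:K} is now in $\cB_r(\ell^2(\Lambda^2))$. For fixed $k,l$, the numbers $\widetilde D_{k,l}(a,b)$ are its diagonal entries with respect to two orthonormal bases. Hence $\widetilde D_{k,l}\in\mathcal X$, with norm at most $\|\fK\|_r$. Theorem \ref{thm:matrix}, for the module norm $\|D/M_0\|_{\mathcal X}$, shows that
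\[
H_n=\sum_{k,l}\jb{(k,l)}^n\,|D_{k,l}[\fT]|/M_0
\]
converges in $\mathcal X$ for each $n$. Put
\[
H=\delta_0+\sum_{n\ge0}\frac{2^{-n}H_n}{1+\|H_n\|_{\mathcal X}}\in\mathcal X,\qquad M(\bX)=\sum_{z\in\Lambda^2}H(z)\jb{\bX-z}^{-4d-1}.
\]
Then $M$ is a tempered weight with the required integrability or decay, and $M\ge H$ on $\Lambda^2$. Thus $|D_{k,l}[\fT]|\le C_n\jb{(k,l)}^{-n}MM_0$ for all $n$, and Theorem \ref{thm:matrix} gives $\Phi\in S_0(MM_0)$.
\end{proof}

\begin{remark}
The weight cannot be read off from the main diagonal alone, as was tentatively suggested in \cite{CT}. If $\cG_c$ and $\cG_0$ have supports far apart, then $\fT=\kb{\cG_c}{\cG_0}\odot\kb{\cG_0}{\cG_0}$ has a non-zero Schwartz symbol, while $D_{0,0}[\fT]=0$.
\end{remark}

\section{Boundedness}\label{sec:bound}

\subsection{Sharp Conditions on the Weight}

We call a tempered weight $M$ a \emph{$(p,q)$-weight} if $\Op(\Phi)$ is bounded from $\fB_p$ to $\fB_q'$ for every $\Phi\in S_0(M)$. By the closed graph theorem, $\Op$ then maps $S_0(M)$ continuously into $\cB(\fB_p,\fB_q')$. For a non-negative matrix $N$ we consider a density condition and a weak-type condition:
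\begin{gather}
\sup_{E\subset\Lambda\text{ finite}}\ \frac1{|E|}\sum_{a,b\in E}N(a,b)^r<\infty,\tag{$\mathrm D_r$}\label{Dr}\\
\sup_{a\in\Lambda,\ t>0}t^r\,\big|\{b:N(a,b)>t\text{ or }N(b,a)>t\}\big|<\infty.\tag{$\mathrm W_r$}\label{Wr}
\end{gather}

\begin{theorem}\label{thm:weights}
Let $M$ be a tempered weight and $N=(M/M_0)|_{\Lambda^2}$. For all $1\le p,q\le\infty$, $M$ is a $(p,q)$-weight if and only if $[N]_{p,q}<\infty$. More explicitly:
\begin{enumerate}
\item For $p\le2\le q$, this holds if and only if $N$ is bounded.
\item For $q\le2\le p$, it holds if and only if $N(a,b)\le f(a)+f(b)$ for some $0\le f\in\ell^t(\Lambda)$, where $\frac1t=\frac1q-\frac1p$.
\item For $p=q\in\{1,\infty\}$, it holds if and only if $N$ satisfies $(\mathrm D_2)$.
\end{enumerate}
Now let $2<p\le q$ or $p\le q<2$, and put $\frac1r=\min\{|\frac12-\frac1p|,|\frac12-\frac1q|\}$.
\begin{enumerate}[resume]
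\item Condition \eqref{Dr} is sufficient. It is also necessary if $M$ is a tensor product.
\item If $r>2$, condition \eqref{Wr} is sufficient. It is also necessary if $N(a,b)$ is a non-increasing function of $|a-b|$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the general equivalence]
Suppose $[N]_{p,q}<\infty$ and $\Phi\in S_0(M)$. The matrices in Theorem \ref{thm:beals}(ii) are dominated by $C_\gamma N$, so $\Op(\Phi)$ is bounded.

Conversely, fix $\vartheta\in C_c^\infty((-\frac12,\frac12)^{4d})$ with $\vartheta(0)=1$. For $|D|\le N$ the function
\begin{equation}\label{eq:PhiD}
\Phi_D=\sum_{z\in\Lambda^2}D(z)M_0(z)\,\vartheta(\cdot-z)
\end{equation}
lies in $S_0(M)$. So do the symbols of all iterated commutators of $\Op(\Phi_D)$, by Theorem \ref{thm:matrix}. If $M$ is a $(p,q)$-weight, these commutators are bounded. Theorem \ref{thm:beals} with $\gamma=0$ and $X=Y=0$ then gives $\|D\|_{p,q}<\infty$.
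\end{proof}

\begin{proof}[Proof of (i)--(v)]
Part (i) is immediate and (ii) is Lemma \ref{lem:xu}. Part (iii) follows from the theorem of Varopoulos and Pisier, in the form \cite[Theorem 2.4]{DD}: $[N]_{\infty,\infty}$ is finite if and only if $\sum_{E\times E'}N^2\le C(|E|+|E'|)$ for all finite sets $E,E'$.

In (iv) and (v) we may assume $2<p\le q$ by duality, so that $\frac1r=\frac12-\frac1p$. Sufficiency follows from $[N]_{p,q}\le[N]_{p,p}$ and Lemmas \ref{lem:density} and \ref{lem:weak}. For necessity let $K=[N]_{p,q}<\infty$.

Suppose $N=u\otimes v$. Enumerate a finite set $E$ as $(a_i)$ with $u(a_i)$ non-increasing, and as $(b_j)$ with $v(b_j)$ non-increasing. Lemma \ref{lem:lower} for the sets $\{a_1,\dots,a_i\}$ and $\{b_1,\dots,b_i\}$ gives $\sum_{j\le i}u(a_i)^rv(b_j)^r\le K^r$ for each $i$. By transposition, $\sum_{i\le j}u(a_i)^rv(b_j)^r\le K^r$ for each $j$. Hence $\sum_{E\times E}N^r\le2K^r|E|$.

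Suppose $N(a,b)=w(|a-b|)$ with $w$ non-increasing. Lemma \ref{lem:lower} for $E=E'=\{a:|a|\le R/2\}$ gives $w(R)|E|^{1/r}\le K$. Thus $N(a,b)\le C\jb{a-b}^{-2d/r}$, which implies \eqref{Wr}.
\end{proof}

\begin{remark}
Part (i) shows that the boundedness condition of \cite[Theorem 5.7]{CT} is necessary. The same is true of its conditions for compactness and for membership in $\cB_r$, $r\ge1$: apply Theorem \ref{thm:ideal} to $\Phi_D$ with $D=N$. Part (ii) with $(p,q)=(\infty,1)$ replaces the assumption $M/M_0\in L^1$ of \cite[Proposition 5.2]{CT} by the exact one. By (iii), the weight $\jb{X-Y}^{-s}$, which is never integrable, gives bounded super operators on $\cB_1(L^2)$ precisely when $s>d$.
\end{remark}

Decay in the momenta alone never suffices. In particular, the theorem of \cite{LL25} does not extend to any $p\ne2$, whatever the order of the symbol.

\begin{corollary}
For each $p\ne2$ there is $\Phi\in\bigcap_nS_0(\jb{(\xi,\eta)}^{-n})$ such that $\Op(\Phi)$ is unbounded on $\cB_p(L^2)$.
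\end{corollary}

\begin{proof}
Let $N$ be the indicator of $(\Z^d\times\{0\})^2$. By Lemma \ref{lem:lower} and duality $[N]_{p,p}=\infty$, so $\|D\|_{p,p}=\infty$ for some $|D|\le N$. The symbol \eqref{eq:PhiD} lies in the stated intersection, and so do the symbols of all iterated commutators of $\Op(\Phi_D)$. By Theorem \ref{thm:beals} one of these commutators is unbounded.
\end{proof}

\begin{remark}\label{rem:open}
Outside the ranges (i)--(iii) we do not have a closed form of the condition $[N]_{p,q}<\infty$ valid for all tempered weights. For a non-empty $P\subseteq\Lambda^2$, the weight $M=\jb{\operatorname{dist}(\cdot,P)}^{-4d-1}$ satisfies $1_P\le M\le\sum_z\jb z^{-4d-1}1_{P+z}$ on $\Lambda^2$. So for $M_0=1$ it is a $(p,p)$-weight exactly when $[1_P]_{p,p}<\infty$. Describing these sets $P$ for $1<p<\infty$, $p\ne2$, is an open problem \cite{MSZ}.
\end{remark}

\subsection{A Fefferman-type Theorem}

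Less decay is needed if derivatives improve away from the diagonal. For $0\le\rho\le1$ and $s\in\R$, let $\Sigma_\rho^{-s}$ be the class of smooth $\Phi$ with
\begin{equation}\label{eq:Sigma}
|\partial^\gamma\Phi(X,Y)|\le C_\gamma\jb{X-Y}^{-s-\rho|\gamma|},\qquad\gamma\in\N_0^{4d}.
\end{equation}

\begin{theorem}\label{thm:feff}
Let $1<p<\infty$ and $0\le\rho\le1$. Then $\Op(\Phi)$ is bounded on $\cB_p(L^2)$ for every $\Phi\in\Sigma_\rho^{-s}$ if and only if
\[
s\ge s_c:=2d(1-\rho)\Big|\frac12-\frac1p\Big|.
\]
\end{theorem}

\begin{proof}[Proof of sufficiency]
For each $\gamma$, the functions $\partial^\gamma\Phi(\cdot+\bX)$, $\bX\in[0,1]^{4d}$, form a bounded subset of $\Sigma_\rho^{-s_c}$. Lemma \ref{lem:feff} therefore gives condition (ii) of Theorem \ref{thm:beals}.
\end{proof}

\begin{proof}[Proof of necessity]
For $\rho=0$ use Theorem \ref{thm:weights}(i) and (v). Let $\rho>0$ and $s<s_c$. The classes shrink as $s$ grows, so we may assume $s+\rho\ge s_c$.

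For $j\in3\N$ let $L_j=\lceil2^{j\rho}\rceil$, $E_j=L_j\Lambda\cap[0,2^j]^{2d}$ and $E_j'=E_j+(3\cdot2^j,0,\dots,0)$. Lemma \ref{lem:lower} and duality give unimodular matrices $\epsilon_j$ on $E_j\times E_j'$ with $\|\epsilon_j\|_{p,p}\ge|E_j|^{|1/2-1/p|}\ge c\,2^{js_c}$. With $\vartheta$ as in \eqref{eq:PhiD}, put
\[
\Phi(\bX)=\sum_{j\in3\N}2^{-js}\sum_{z\in E_j\times E_j'}\epsilon_j(z)\,\vartheta\Big(\frac{\bX-z}{L_j}\Big).
\]
On the support of the $j$th term, $2^j<Y_1-X_1<5\cdot2^j$ and $|X-Y|\le C2^j$. Hence all the bumps have disjoint supports, $\Phi\in\Sigma_\rho^{-s}$, and $\|\Phi|_{\Lambda^2}\|_{p,p}\ge c\sup_j2^{j(s_c-s)}=\infty$.

Let $W_{a,0}$ be built from $F=G=\cG$, so that $\int W_{a,0}=\|\cG_0\|^2$. By \eqref{eq:super}, the difference $D_{0,0}[\Op(\Phi)](a,b)-\|\cG_0\|^4\Phi(a,b)$ equals
\[
\int_0^1\dd t\int\dd\bX\,W_{a,0}(X)\,\big(\bX\cdot\nabla\Phi((a,b)+t\bX)\big)\,\overline{W_{b,0}(Y)}.
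\]
The components of $\nabla\Phi$ lie in $\Sigma_\rho^{-s_c}$, so by Lemma \ref{lem:feff} they satisfy \eqref{eq:growth} for the norm $\|\cdot\|_{p,p}$. By Lemma \ref{lem:wigner}(i) the difference has finite norm. Thus $\|D_{0,0}[\Op(\Phi)]\|_{p,p}=\infty$, and $\Op(\Phi)$ is unbounded by \eqref{eq:diagbound}.
\end{proof}

\section{Kraus Decompositions and Complete Positivity}\label{sec:cp}

On the trace class the criterion takes a more concrete form. Let $s_0(1;\ell^2)$ be the space of sequences $(\phi_n)$ of smooth functions on $\R^{2d}$ with $\sup_X\sum_n|\partial^\gamma\phi_n(X)|^2<\infty$ for all $\gamma$.

\begin{theorem}\label{thm:trace}
All iterated commutators of $\Op(\Phi)$ are bounded on $\cB_1(L^2)$ if and only if $\Phi=\sum_n\phi_n\otimes\psi_n$ pointwise for some $(\phi_n),(\psi_n)\in s_0(1;\ell^2)$. In that case they are bounded on every $\cB_p(L^2)$.
\end{theorem}

\begin{proof}
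The partial sums of such a series are bounded in $S_0(1)$ by the Cauchy--Schwarz inequality. By the Arzel\`a--Ascoli theorem the series can be differentiated termwise. Now \eqref{eq:groth} gives Theorem \ref{thm:beals}(ii) for $p=q=1$, hence for all $p=q$.

Conversely, $K_{k,l}=\|D_{k,l}[\Op(\Phi)]\|_{1,1}$ decays rapidly by Theorems \ref{thm:beals} and \ref{thm:matrix}. Factor each diagonal as in \eqref{eq:groth}, with functions $u_{k,l,n},v_{k,l,n}$ and constant $K_{k,l}$. Set
\[
\phi_{k,l,n}=(2\pi)^d\sum_au_{k,l,n}(a)\overline{W_{a,k}(\cdot-a)},\qquad\psi_{k,l,n}=(2\pi)^d\sum_bv_{k,l,n}(b)W_{b,l}(\cdot-b).
\]
Minkowski's inequality and Lemma \ref{lem:wigner}(i) give $\sum_n|\partial^\gamma\phi_{k,l,n}(X)|^2\le C\jb k^{2\nu}K_{k,l}$, which is summable over $k,l$. The functions $\psi_{k,l,n}$ are treated in the same way, and \eqref{eq:symbol} becomes $\Phi=\sum_{k,l,n}\phi_{k,l,n}\otimes\psi_{k,l,n}$.
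\end{proof}

Let $\star^B$ be the magnetic Moyal product. By \cite[Theorem 7.1]{CT}, a sum $\sum_n\phi_n\otimes\overline{\phi_n}$ with $\phi_n\in s_0(1)$ quantizes to a completely positive trace preserving map provided that
\begin{equation}\label{eq:kraus}
\sigma_J=\sum_{n\le J}\overline{\phi_n}\star^B\phi_n\quad\text{is bounded in $s_0(1)$ and tends pointwise to $1$.}
\end{equation}
We show that every such map with symbol in $S_0(1)$ arises in this way. This is a version for symbols of the theorems of Kraus and Choi \cite{Kr,Ch}.

\begin{theorem}\label{thm:cp}
For $\Phi\in S_0(1)$ the following are equivalent:
\begin{enumerate}
\item $\Op(\Phi)$ is completely positive on the smoothing operators.
\item $\Phi(X,Y)$ is a positive semidefinite kernel.
\item $\Phi=\sum_n\phi_n\otimes\overline{\phi_n}$ for some $(\phi_n)\in s_0(1;\ell^2)$.
\end{enumerate}
In that case $\Op(\Phi)$ is bounded on every $\cB_p(L^2)$, and it preserves the trace if and only if \eqref{eq:kraus} holds.
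\end{theorem}

\begin{proof}
Assume (i). For finitely many $f_i,g_i\in\cS(\R^d)$ and $w=\sum_iW(f_i,g_i)$, formula \eqref{eq:super} gives
\[
\int\Phi\,(w\otimes\overline w)=\sum_{i,j}\big\langle f_i,\Op(\Phi)\big(\kb{g_i}{g_j}\big)f_j\big\rangle\ge0.
\]
By density this holds for all $w\in\cS(\R^{2d})$. Approximating combinations of point masses gives (ii).

Assume (ii). An orthonormal basis of the separable reproducing kernel Hilbert space of $\Phi$ gives continuous $\phi_n$ with $\Phi=\sum_n\phi_n\otimes\overline{\phi_n}$ \cite{Ar}. For iterated difference quotients $\Delta_h^\gamma$ we have
\[
\sum_n|\Delta_h^\gamma\phi_n(X)|^2=\big((\Delta_h^\gamma\otimes\Delta_h^\gamma)\Phi\big)(X,X)\le\sup|\partial_X^\gamma\partial_Y^\gamma\Phi|.
\]
So all distributional derivatives of $\phi_n$ are bounded, $\phi_n$ is smooth, and Fatou's lemma gives (iii).

Assume (iii). Dominated convergence in \eqref{eq:super} gives $\Op(\Phi)S=\sum_n\op(\phi_n)S\op(\phi_n)^*$ weakly, which implies (i). Boundedness follows from Theorem \ref{thm:trace}.

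It remains to derive \eqref{eq:kraus} from trace preservation. The function $\sigma_J$ is the symbol of $\Op(\sum_{n\le J}\overline{\phi_n}\otimes\phi_n)\Id$. The semi-super product $S_0(1)\times s_0(1)\to s_0(1)$ is continuous \cite[Proposition 4.2]{CT}, so $(\sigma_J)$ is bounded in $s_0(1)$. For $f\in\cS(\R^d)$,
\[
\lim_J\langle f,\op(\sigma_J)f\rangle=\sum_n\|\op(\phi_n)f\|^2=\tr\big(\Op(\Phi)(\kb ff)\big)=\|f\|^2.
\]
Every locally uniform limit point of $(\sigma_J)$ therefore equals $1$, and the Arzel\`a--Ascoli theorem gives \eqref{eq:kraus}.
\end{proof}

\appendix

\section{Estimates for Schur Multipliers}\label{app}

All test matrices $x$ below are finitely supported. The first lemma is due to Xu \cite{Xu}, and the next two rest on standard arguments. We include their short proofs. Lemmas \ref{lem:weak} and \ref{lem:feff} contain the endpoint estimates.

\begin{lemma}\label{lem:xu}
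Let $q\le2\le p$ and $\frac1t=\frac1q-\frac1p$. Then $\|D\|_{p,q}<\infty$ if and only if $|D(a,b)|\le f(a)+f(b)$ for some $0\le f\in\ell^t(\Lambda)$.
\end{lemma}

\begin{proof}
For sufficiency we may assume $|D(a,b)|\le f(a)$, after splitting and transposing. Write $f=f_1f_2$ with $0\le f_i\in\ell^{t_i}$, where $\frac1{t_1}=\frac12-\frac1p$ and $\frac1{t_2}=\frac1q-\frac12$. Viewing $f_i$ as diagonal operators, we have $D\circ x=f_2(D'\circ(f_1x))$ with $|D'|\le1$. Now apply H\"older's inequality twice.

Conversely, let $E$ be finite. Choose an entry $(a_1,b_1)\in E\times E$ of largest modulus, delete its row and column, and repeat. Put $f_E(a_i)=g_E(b_i)=|D(a_i,b_i)|$. Then $|D(a,b)|\le f_E(a)+g_E(b)$ on $E\times E$. Testing on matrices supported on the chosen entries shows that $f_E$ and $g_E$ have $\ell^t$-norm at most $\|D\|_{p,q}$. Take for $f$ a pointwise limit point of $f_E+g_E$ as $E\uparrow\Lambda$.
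\end{proof}

\begin{lemma}\label{lem:lower}
Let $p\ge2$ and $\frac1r=\frac12-\frac1p$. Let $E,E'$ be finite sets of equal size and let $v\ge0$ be a function on $E'$. There is $D$ supported on $E\times E'$, with $|D(a,b)|=v(b)$ there, such that $\|D\|_{p,q}\ge\|v\|_{\ell^r}$ for all $q$.
\end{lemma}

\begin{proof}
Let $n=|E|$ and let $H$ be a unitary matrix on $E\times E'$ with entries of modulus $n^{-1/2}$, for instance the Fourier matrix. Put $D(a,b)=n^{1/2}\overline{H(a,b)}v(b)$ and $x(a,b)=H(a,b)c(b)$. Then $\|x\|_p=\|c\|_{\ell^p}$, while $D\circ x$ has rank at most one and norm $\|vc\|_{\ell^2}$. Optimize over $c$.
\end{proof}

\begin{lemma}\label{lem:density}
Let $2<p\le\infty$ and $\frac1r=\frac12-\frac1p$. If $N$ satisfies \eqref{Dr}, then $[N]_{p,p}<\infty$.
\end{lemma}

\begin{proof}
Suppose first that $\sum_b|D(a,b)|^r\le1$ for all $a$, and let $D_z=\operatorname{sgn}(D)|D|^{rz/2}$. Then $\|D_z\|_{2,2}\le1$ for $\operatorname{Re}z=0$. For $\operatorname{Re}z=1$ we have $\|D_z\|_{\infty,\infty}\le1$, by \eqref{eq:groth} with $v_n=\delta_n$. Interpolation at $z=2/r$ gives $\|D\|_{p,p}\le1$.

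Now let $K$ be the supremum in \eqref{Dr}, let $|D|\le N$, and let $E$ be finite. Some $a\in E$ satisfies $\sum_{b\in E}(N(a,b)^r+N(b,a)^r)\le2K$. Assign row $a$ of $1_{E\times E}\circ D$ to a matrix $D_1$, and the rest of column $a$ to $D_2$. Remove $a$ from $E$ and repeat. The rows of $D_1$ and the columns of $D_2$ have $\ell^r$-norm at most $(2K)^{1/r}$. Hence $\|D\|_{p,p}\le2(2K)^{1/r}$.
\end{proof}

The splitting in the next proof is modelled on Cwikel's \cite{Cw}.

\begin{lemma}\label{lem:weak}
Let $2<p<\infty$ and $\frac1r=\frac12-\frac1p$. If $N>0$ satisfies \eqref{Wr}, then $[N]_{p,p}<\infty$.
\end{lemma}

\begin{proof}
Normalize the supremum in \eqref{Wr} to be $1$, and put $K^2=\frac r{r-2}$. The layer cake formula gives, for each $a$ and $\varepsilon>0$,
\begin{equation}\label{eq:layer}
\sum_{b:\,N(a,b)\ge\varepsilon}N(a,b)^2\le K^2\varepsilon^{2-r},
\end{equation}
and likewise for columns. Let $|D|\le N$ and $y=D\circ x$. Denote by $\mathsf r_a$ and $\mathsf c_b$ the $\ell^2$-norms of the rows and columns of $x$. Their squares are the diagonal entries of $xx^*$ and $x^*x$, so $\sum_a\mathsf r_a^p$ and $\sum_b\mathsf c_b^p$ are at most $\|x\|_p^p$. For $t>0$ put
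\[
\lambda(a,b)=N(a,b)^{-r/p}\max\{\mathsf r_a,\mathsf c_b\},\qquad y_t=1_{\{\lambda\le t\}}\circ y.
\]
On the support of $y_t$ we have $N(a,b)\ge(\mathsf r_a/t)^{p/r}$. Since $\frac pr(1-\frac r2)=-1$, the Cauchy--Schwarz inequality and \eqref{eq:layer} give
\[
\sum_b|y_t(a,b)|\le\mathsf r_a\,K\,(\mathsf r_a/t)^{-1}=Kt
\]
for every non-zero row. Columns obey the same bound, so $\|y_t\|_\infty\le Kt$ by the Schur test.

The number of singular values of $y$ exceeding $2Kt$ is therefore at most $(Kt)^{-2}\|y-y_t\|_2^2$. Using $r(p-2)/p=2$, we conclude that
\begin{align*}
\|y\|_p^p&\le C\int_0^\infty\dd t\,t^{p-3}\sum_{\lambda(a,b)>t}|y(a,b)|^2=C'\sum_{a,b}|y(a,b)|^2\lambda(a,b)^{p-2}\\
&\le C'\sum_{a,b}|x(a,b)|^2\big(\mathsf r_a^{p-2}+\mathsf c_b^{p-2}\big)\le2C'\|x\|_p^p.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:feff}
Let $1<p<\infty$, $0\le\rho\le1$ and $s=2d(1-\rho)|\frac12-\frac1p|$. For $\Psi\in\Sigma_\rho^{-s}$, the norm $\|\Psi|_{\Lambda^2}\|_{p,p}$ is bounded in terms of $d,p,\rho$ and the constants in \eqref{eq:Sigma}.
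\end{lemma}

\begin{proof}
The case $\rho=1$ is known. By \cite[Theorem A]{CGPT}, the norm of $\Psi$ as a Schur multiplier on $\cB_p(L^2(\R^{2d}))$ is controlled by the suprema of $|X-Y|^{|\gamma|}(|\partial_X^\gamma\Psi|+|\partial_Y^\gamma\Psi|)$, $|\gamma|\le d+1$. For continuous $\Psi$ this norm dominates the norms of its restrictions to finite sets \cite[Theorem 1.19]{LdlS}.

Let $\rho<1$. By duality we may assume $p\ge2$. Take a standard dyadic partition of unity $(\omega_k)_{k\ge0}$ on $\R^{2d}$, with $\omega_k$ supported in $|Z|\le2^{k+1}$ and, for $k\ge1$, in $|Z|\ge2^{k-1}$. Put
\[
\Psi_k(X,Y)=2^{ks}\omega_k(X-Y)\Psi(X,Y),\qquad T_kx=\Psi_k|_{\Lambda^2}\circ x,\qquad\lambda_k=2^{2dk(1-\rho)}.
\]
Then $|\partial^\gamma\Psi_k|\le C_\gamma2^{-k\rho|\gamma|}$ and $2^{-ks}=\lambda_k^{1/p-1/2}$.

\emph{Step 1: one scale.} We factor through a Sobolev space, following Birman and Solomyak \cite{BS}. The function $\Psi_k(a,2^{k\rho}\,\cdot)$ has norm at most $C\lambda_k^{1/2}$ in $H^{d+1}(\R^{2d})$, and point evaluations are uniformly bounded on this Hilbert space. So \eqref{eq:groth} gives $\|T_kx\|_\infty\le C\lambda_k^{1/2}\|x\|_\infty$. Interpolation with the trivial Hilbert--Schmidt bound yields
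\begin{equation}\label{eq:one}
\|T_kx\|_u\le C\lambda_k^{1/2-1/u}\|x\|_u,\qquad2\le u\le\infty.
\end{equation}
Now let $j\le k$, let $O$ be a ball of radius $2^{j+1}$, and let $1_O$ be the corresponding projection on $\ell^2(\Lambda)$. Multiply $\Psi_k(a,\cdot)$ by a cut-off at scale $2^j$ which equals $1$ on $O$, and dilate by $2^{j\rho}$ instead of $2^{k\rho}$. The result has bounded derivatives and a support of volume $O(\lambda_j)$. The same argument gives
\begin{equation}\label{eq:local}
\|(T_kx)1_O\|_\infty\le C\lambda_j^{1/2}\|x\|_\infty.
\end{equation}

\emph{Step 2: two scales.} For $j\le k$ we have
\[
\|T_kx\,(T_jx')^*\|_2\le C\lambda_j^{1/2}\min\big\{\|x\|_2\|x'\|_\infty,\ \|x\|_\infty\|x'\|_2\big\}.
\]
The first bound follows from \eqref{eq:one}. The second follows from \eqref{eq:local}, because each column of $(T_jx')^*$ is supported in a ball of radius $2^{j+1}$. Bilinear interpolation in $(x,x'^*)$ gives the bound $C\lambda_j^{1/2}\|x\|_4\|x'\|_4$. We interpolate once more, with $\|T_kx(T_jx')^*\|_\infty\le C(\lambda_j\lambda_k)^{1/2}\|x\|_\infty\|x'\|_\infty$, and obtain for $4\le u<\infty$
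\begin{equation}\label{eq:two}
\|T_kx\,(T_jx')^*\|_{u/2}\le C(\lambda_j/\lambda_k)^{1/u}(\lambda_j\lambda_k)^{1/2-1/u}\|x\|_u\|x'\|_u.
\end{equation}
The hypothesis is symmetric in $X$ and $Y$, so the same bound holds for $(T_kx)^*T_jx'$.

\emph{Step 3: summing the scales.} We claim that for finite sequences $(x_k)$ and $2\le u<\infty$,
\begin{equation}\label{eq:sum}
\Big\|\sum_k\lambda_k^{1/u-1/2}T_kx_k\Big\|_u^u\le C\sum_k\|x_k\|_u^u.
\end{equation}
For $u=2$ this holds because the supports of the $\Psi_k$ have bounded overlap. For even $u\ge4$ we use a Cotlar-type expansion; compare \cite{Ca}. With $y_k=\lambda_k^{1/u-1/2}T_kx_k$, the left side is $\sum\tr(y_{k_1}y_{k_2}^*\cdots y_{k_{u-1}}y_{k_u}^*)$. In each term apply \eqref{eq:two} to an adjacent pair with the largest gap, and \eqref{eq:one} to the other factors. By H\"older's inequality the term is bounded in modulus by
\[
C\,2^{-\varepsilon\max_i|k_{i+1}-k_i|}\prod_i\|x_{k_i}\|_u\le C\,2^{-\varepsilon\max_i|k_{i+1}-k_i|}\sum_i\|x_{k_i}\|_u^u,
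\]
where $\varepsilon=2d(1-\rho)/u>0$. With one index fixed, the exponential factor is uniformly summable over the others. This proves \eqref{eq:sum} for even $u$. Stein interpolation for the family $(x_k)\mapsto\sum_k\lambda_k^{z-1/2}T_kx_k$ gives the remaining $u$.

\emph{Step 4.} Let $\widetilde\omega_k=\omega_{k-1}+\omega_k+\omega_{k+1}$, with $\omega_{-1}=0$, and put $x_k(a,b)=\widetilde\omega_k(a-b)x(a,b)$. Then $\sum_k\|x_k\|_2^2\le C\|x\|_2^2$. Also $\sup_k\|x_k\|_\infty\le C\|x\|_\infty$, since the Fourier transforms of the $\widetilde\omega_k$ are bounded in $L^1$. By interpolation, $\sum_k\|x_k\|_p^p\le C\|x\|_p^p$. Finally $\Psi|_{\Lambda^2}\circ x=\sum_k\lambda_k^{1/p-1/2}T_kx_k$, so \eqref{eq:sum} with $u=p$ completes the proof.
\end{proof}

\end{document}
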